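\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CSPP}{\textnormal{CSP($P$)}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sparsification of Binary CSPs via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Butti and \v{Z}ivn\'y [SIDMA'20] determined which binary predicates on a finite
domain admit $\eps$-sparsifiers with $O(\eps^{-2}n)$ constraints. Their proof is
a chain of reductions that ends in the sparsification theorem of Batson,
Spielman, and Srivastava [SICOMP'12]. We give a short proof of the
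classification that assumes no sparsification result. Its main step reproves the
theorem of Batson, Spielman, and Srivastava, up to a constant factor, in about a
page: we maximise a product of two determinants and observe that, at a maximum,
some term can be deleted at almost no cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bencz\'ur and Karger~\cite{BK} discovered that all cuts of a weighted graph on
$n$ vertices can be approximated within a factor of $1\pm\eps$ by re-weighting
$O(\eps^{-2}n\log n)$ of its edges and discarding the rest. Batson, Spielman,
and Srivastava~\cite{BSS} removed the logarithm by proving a more general
statement about sums of squares of linear forms. Filtser and
Krauthgamer~\cite{FK} then asked what happens when the condition that an edge is
cut is replaced by another condition on its endpoints. The language for this
question is that of constraint satisfaction problems (CSPs).

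Fix a finite \emph{domain} $D$ and a \emph{binary predicate}
$P:D^2\to\{0,1\}$. An \emph{instance} $I=(V,E,w)$ of $\CSPP$ consists of a set
$V$ of $n$ variables, a set $E$ of ordered pairs of distinct variables, called
\emph{constraints}, and weights $w:E\to(0,\infty)$. An assignment $A:V\to D$ has
value
\[
  \Val_I(A)=\sum_{(u,v)\in E}w(u,v)\,P(A(u),A(v)).
\]
Given $0<\eps<1$, an instance $I_\eps=(V,E_\eps,w_\eps)$ with
$E_\eps\subseteq E$ is an \emph{$\eps$-sparsifier} of $I$ if
\[
  \forall A:V\to D,\qquad
  (1-\eps)\Val_I(A)\le\Val_{I_\eps}(A)\le(1+\eps)\Val_I(A).
\]
We say that $P$ \emph{contains a singleton} if there are two-element sets
$B,C\subseteq D$, possibly overlapping, such that $P$ takes the value $1$ on
exactly one pair in $B\times C$.

Butti and \v{Z}ivn\'y~\cite{BZ} proved that $O(\eps^{-2}n)$ constraints always
suffice if $P$ contains no singleton, and that $\Omega(n^2)$ may be needed
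otherwise. The case $|D|=2$ had been settled in~\cite{FK}. The upper bound
in~\cite{BZ} passes to the bipartite double cover of the instance, colours an
auxiliary graph of $P$ to obtain a multiway cut problem, reduces multiway cuts
to ordinary cuts by~\cite{FK}, and finally invokes~\cite{BSS}. Later theories of
CSP sparsification~\cite{KPS,BG} reach predicates of higher arity, but lose
polylogarithmic factors.

\paragraph{Contributions}
We prove the classification (Theorem~\ref{thm:main}) from scratch, with an
explicit constant that does not depend on $D$ or $P$. For the predicate
$x\ne y$ on $\{0,1\}$, the upper bound says that graphs have linear-size cut
sparsifiers. Every proof must therefore either cite or establish that fact, and
this is where the difficulty lies. We establish it, using only the matrix
determinant lemma and the vanishing of first derivatives at a maximum.

The argument (Proposition~\ref{prop:squares}) goes as follows. We want a sparse
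non-negative combination $M$ of given rank-one $d\times d$ matrices with
$t\,\Id\preceq M\preceq\Id$ and $t$ close to $1$. For $q$ of order $1/\eps$, we
choose both $M$ and $t$ to maximise
\[
  t^{qd}\,\det(M-t\,\Id)\,\det(\Id-M)
\]
among combinations of $k$ terms. Deleting a term multiplies the first
determinant by some $1-\alpha$ and the second by some $1+\beta$. Optimality of
the weights gives $\alpha=\beta$, so the loss is only $1-\alpha^2$. Optimality of
$t$ shows that the $k$ values of $\alpha$ add up to $(q+1)d$. The cheapest
deletions thus have summable losses, and we can go down to $O(q^2d)$ terms.

The known proofs of this proposition, or of its consequence for cuts, need more.
The barrier method of~\cite{BSS} adds one term at a time. It maintains two
potentials given by traces of inverses, and needs an estimate for shifting each
of the two barriers as well as an inequality that reconciles the two estimates.
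Allen-Zhu, Liao, and Orecchia~\cite{ALO} recast it as regret minimisation. A
second family of proofs iterates a partial colouring theorem, obtained from
convex geometry~\cite{RR20,RR26,BKMT} or from a discrepancy
walk~\cite{LWZ,Vaughn}. Our proof has one potential, whose change under a
deletion is computed exactly, and it has no step sizes, randomness, or partial
colourings. In exchange, our constant is worse than that of~\cite{BSS}, and we
prove no running-time bound. The classification asserts neither.

We are not aware of an earlier proof along these lines, but several ingredients
have precedents. Confining the spectrum between two barriers is the idea
of~\cite{BSS}, and a barrier whose position is determined by an optimisation
problem appears in~\cite{ALO,LWZ}. First-order conditions for determinant
maximisation are classical in optimal design~\cite{KW}. Greedy deletion of one
vector at a time is used for subset selection in~\cite{dHM,AB}. A different
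variational approach to sparsification, in which negative curvature bounds the
support, was recently developed by Friedland~\cite{Friedland}.

The part of the proof that concerns $P$ is a condensed form of the reduction
in~\cite{BZ}. Proposition~\ref{prop:labels} produces the colouring
from~\cite[Theorem~8]{BZ} directly from the rows of $P$; it amounts to the
classical description of difunctional relations~\cite{Riguet}. The two copies of
each variable and the sum over colours in Theorem~\ref{thm:spars} are the double
cover and the multiway cut reduction of~\cite{FK}, merged into one identity. The
lower bound is the one from~\cite[Theorem~3]{BZ}.

\section{Classification of Binary Predicates}\label{sec:main}

We prove the following explicit form of~\cite[Theorem~2]{BZ}.

\begin{theorem}[\textbf{Main}]\label{thm:main}
Let $D$ be a finite set with $|D|\ge2$, let $P:D^2\to\{0,1\}$, and let
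$0<\eps<1$.
\begin{enumerate}
\item If $P$ contains a singleton then, for every $n\ge2$, some instance of
  $\CSPP$ on $n$ variables has no $\eps$-sparsifier with fewer than
  $\lfloor n^2/4\rfloor$ constraints.
\item If $P$ contains no singleton then every instance of $\CSPP$ on $n$
  variables has an $\eps$-sparsifier with at most $162\,\eps^{-2}n$ constraints.
\end{enumerate}
\end{theorem}

We begin with Case~(1), which follows from the next statement on splitting the
variables as evenly as possible.

\begin{theorem}\label{thm:not}
Suppose that $P$ contains a singleton, and let $I$ be an instance of $\CSPP$
with $V=V_1\sqcup V_2$ and $E=V_1\times V_2$. For $0<\eps<1$, every
$\eps$-sparsifier of $I$ keeps all of $E$.
\end{theorem}

\begin{proof}
Let $(b,c)$ be the only pair in $\{b,b'\}\times\{c,c'\}$ on which $P$ is $1$,
where $b\ne b'$ and $c\ne c'$. Given $(u,v)\in E$, assign $b$ to $u$ and $b'$ to
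the rest of $V_1$, and assign $c$ to $v$ and $c'$ to the rest of $V_2$. This
assignment satisfies $(u,v)$ and no other constraint. Its value is positive in
$I$ and zero in any subinstance that omits $(u,v)$.
\end{proof}

The tool for Case~(2) is the theorem of Batson, Spielman, and
Srivastava~\cite{BSS} with a larger constant. For symmetric matrices,
$X\preceq Y$ means that $Y-X$ is positive semidefinite. We will use the matrix
determinant lemma: if $X$ is invertible, $p$ is a vector, and $h\in\R$, then
\begin{equation}\label{eq:mdl}
  \det(X+h\,pp^\top)=(1+h\,p^\top X^{-1}p)\det X.
\end{equation}

\begin{proposition}\label{prop:squares}
Let $\ell_1,\ldots,\ell_m$ be linear forms on $\R^N$ and let $0<\eps<1$. There
are $s_1,\ldots,s_m\ge0$, at most $81\,\eps^{-2}N$ of them non-zero, such that
\[
  \forall z\in\R^N,\qquad
  (1-\eps)\sum_i\ell_i(z)^2\le\sum_i s_i\,\ell_i(z)^2\le\sum_i\ell_i(z)^2.
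\]
\end{proposition}

\begin{proof}
We may assume that $m\ge1$ and that no $\ell_i$ is zero. Take an $m\times d$
matrix whose columns are an orthonormal basis of the image of
$z\mapsto(\ell_1(z),\ldots,\ell_m(z))$, and call its rows
$p_1^\top,\ldots,p_m^\top$. Then $1\le d\le N$, each $p_i$ is non-zero,
$\sum_ip_ip_i^\top=\Id$, and for every $z$ there is a $y\in\R^d$ with
$\ell_i(z)=p_i^\top y$ for all $i$. Writing $M(s)=\sum_is_i\,p_ip_i^\top$, we
therefore need a sparse $s\ge0$ with $(1-\eps)\Id\preceq M(s)\preceq\Id$. Put
\[
  q=\lceil7/\eps\rceil,\qquad r=(q+1)d,\qquad K=(q+1)^2d\le81\,\eps^{-2}N.
\]
If $m\le K$ we take all $s_i=1$, so assume that $m>K$.

Call $(s,t)\in[0,\infty)^m\times[0,1]$ \emph{feasible} if
$t\,\Id\preceq M(s)\preceq\Id$, and for such pairs define
\[
  F(s,t)=t^{qd}\,\det(M(s)-t\,\Id)\,\det(\Id-M(s))\ge0.
\]
Let $F_k$ be the maximum of $F$ over feasible pairs in which $s$ has at most $k$
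non-zero entries. It is attained, because these pairs include $(0,0)$ and form a
compact set (note that $s_i\|p_i\|^2\le\tr M(s)\le d$).

\medskip\noindent\textbf{Step 1: deleting one term.} We claim that
\begin{equation}\label{eq:delete}
  F_{k-1}\ge\Bigl(1-\frac{r^2}{k^2}\Bigr)F_k\qquad\text{for }r<k\le m.
\end{equation}
Let $(s,t)$ attain $F_k$. We may assume that $F_k>0$ and that $s$ has exactly
$k$ non-zero entries, as~\eqref{eq:delete} is immediate otherwise. Then
$X=M(s)-t\,\Id$ and $Y=\Id-M(s)$ are positive definite and $0<t<1$. Hence small
changes to $t$, or to a non-zero $s_i$, preserve feasibility and cannot increase
$F$. Set
\[
  \alpha_i=s_i\,p_i^\top X^{-1}p_i,\qquad \beta_i=s_i\,p_i^\top Y^{-1}p_i.
\]
By~\eqref{eq:mdl}, replacing $s_i$ with $(1+h)s_i$ multiplies $F$ by
\begin{equation}\label{eq:factor}
  (1+h\alpha_i)(1-h\beta_i).
\end{equation}
This has a local maximum at $h=0$, so $\alpha_i=\beta_i$. The derivative of
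$\log F$ with respect to $t$ also vanishes, that is, $qd/t=\tr X^{-1}$.
Consequently,
\[
  \sum_i\alpha_i=\tr\bigl(X^{-1}M(s)\bigr)=\tr\bigl(X^{-1}(X+t\,\Id)\bigr)
  =d+qd=r.
\]
Choose $i$ with $s_i>0$ and $\alpha_i\le r/k<1$, and replace $s_i$ with $0$. The
pair stays feasible: $Y$ only increases, and
$s_i\,p_ip_i^\top\preceq\alpha_iX\preceq X$ by the Cauchy--Schwarz inequality
$(p_i^\top y)^2\le(p_i^\top X^{-1}p_i)(y^\top Xy)$. By~\eqref{eq:factor} with
$h=-1$, the value of $F$ is multiplied by $1-\alpha_i^2\ge1-r^2/k^2$. This
proves~\eqref{eq:delete}.

\medskip\noindent\textbf{Step 2: adding up the losses.} By convexity,
$1-x\ge4^{-x}$ for $0\le x\le1/2$. This applies to $x=r^2/k^2$ for every $k>K$,
as $K\ge2r$. Since $\sum_{k>K}k^{-2}\le1/K$ and $r^2/K=d$, multiplying the
inequalities~\eqref{eq:delete} for $K<k\le m$ gives
\begin{equation}\label{eq:total}
  F_K\ge4^{-d}F_m.
\end{equation}

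\noindent\textbf{Step 3: reading off $t$.} If $(s,t)$ is feasible then every
eigenvalue $\lambda$ of $M(s)$ satisfies
$0\le(\lambda-t)(1-\lambda)\le(1-t)^2/4$. Thus
\[
  F(s,t)\le\varphi(t)^d,\qquad\text{where }\varphi(t)=t^q(1-t)^2/4,
\]
with equality when all $s_i$ equal $(1+t)/2$. In particular, since
$(1-1/q)^q\ge1/4$, we have $F_m\ge\varphi(1-1/q)^d\ge(16q^2)^{-d}$.

Now let $(s,t)$ attain $F_K$ and write $t=1-x/q$. By~\eqref{eq:total} and
$t^q\le e^{-x}$,
\[
  \frac1{64q^2}\le F_K^{1/d}\le\varphi(t)\le\frac{x^2e^{-x}}{4q^2},
\]
so $x^2e^{-x}\ge1/16$. For $x\ge7$ we would have
$x^2e^{-x}\le49e^{-7}<1/16$. Hence $x<7$ and $t>1-7/q\ge1-\eps$. So $s$ has at
most $K$ non-zero entries and $(1-\eps)\Id\preceq M(s)\preceq\Id$.
\end{proof}

It remains to write the predicate as a sum of squares. We use $[\,\cdot\,]$ for
the indicator of a statement.

\begin{proposition}\label{prop:labels}
If $P$ contains no singleton then there are a finite set $T$ and maps
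$f,g:D\to T$ such that $P(a,b)=[f(a)\ne g(b)]$ for all $a,b\in D$.
\end{proposition}

\begin{proof}
Let $T$ be the power set of $D$ and let $f(a)=\{b:P(a,b)=0\}$. Any two of these
sets are equal or disjoint. Indeed, if $b\in f(a)\cap f(a')$ and
$b'\in f(a)\setminus f(a')$, then $(a',b')$ is the only pair in
$\{a,a'\}\times\{b,b'\}$ on which $P$ is $1$. Let $g(b)$ be the unique set of
the form $f(a)$ that contains $b$, or $\{b\}$ if there is none. Then $b\in f(a)$
if and only if $f(a)=g(b)$.
\end{proof}

The two propositions combine to give Case~(2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:spars}
Suppose that $P$ contains no singleton, let $I=(V,E,w)$ be an instance of
$\CSPP$ on $n$ variables, and let $0<\eps<1$. Some re-weighted subinstance
$I_\eps$ with at most $162\,\eps^{-2}n$ constraints satisfies
$(1-\eps)\Val_I(A)\le\Val_{I_\eps}(A)\le\Val_I(A)$ for all $A:V\to D$.
\end{theorem}

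\begin{proof}
Apply Proposition~\ref{prop:squares}, with $N=2n$, to the linear forms
\[
  \ell_{uv}(x,y)=\sqrt{w(u,v)/2}\;(x_u-y_v),\qquad(u,v)\in E,
\]
on $\R^V\times\R^V$. Let $I_\eps$ consist of the constraints with $s_{uv}>0$,
with weights $s_{uv}\,w(u,v)$.

Take $T,f,g$ from Proposition~\ref{prop:labels} and fix an assignment $A$. For
$j\in T$, define $x^j,y^j\in\R^V$ by $x^j_u=[f(A(u))=j]$ and
$y^j_v=[g(A(v))=j]$. If $f(A(u))\ne g(A(v))$ then $x^j_u$ and $y^j_v$ differ for
exactly two values of $j$, and otherwise they differ for none. Hence
\[
  \sum_{j\in T}\ell_{uv}(x^j,y^j)^2=w(u,v)\,P(A(u),A(v))
  \qquad\text{for all }(u,v)\in E.
\]
Summing the inequalities of Proposition~\ref{prop:squares} at the points
$z=(x^j,y^j)$ over $j\in T$ therefore gives
$(1-\eps)\Val_I(A)\le\Val_{I_\eps}(A)\le\Val_I(A)$.
\end{proof}

\section{Conclusion}

The classification of binary predicates follows from two observations: the zero
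sets of the rows of a singleton-free predicate are equal or disjoint, and at a
maximum of $F$ the cost of deleting a term is of second order. The new weights
in Theorem~\ref{thm:spars} depend only on $(V,E,w)$ and $\eps$, so one
sparsifier serves all singleton-free predicates on all finite domains. The same
proof covers predicates whose two arguments have different domains, as
Appendix~\ref{sec:ext} explains.

Our argument relies on the value of an assignment being a sum of evaluations of
one quadratic form in $O(n)$ variables. It would be interesting to know whether
another potential could play the role of $F$ for predicates of higher arity,
where such a form need not be available.

\appendix

\section{Extension to Multisorted Predicates}\label{sec:ext}

Let $P:D_1\times D_2\to\{0,1\}$, where $D_1$ and $D_2$ are finite sets with at
least two elements each. Assignments are now required to satisfy $A(u)\in D_1$
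and $A(v)\in D_2$ for every constraint $(u,v)$, and in the definition of
containing a singleton we take $B\subseteq D_1$ and $C\subseteq D_2$. The
following statement recovers~\cite[Theorem~10]{BZ}.

\begin{theorem}
Both cases of Theorem~\ref{thm:main} hold for $P:D_1\times D_2\to\{0,1\}$.
\end{theorem}

\begin{proof}
The assignments in the proof of Theorem~\ref{thm:not} meet the new requirement,
which gives Case~(1). The proof of Proposition~\ref{prop:labels}, with $T$ the
power set of $D_2$, yields $f:D_1\to T$ and $g:D_2\to T$ with
$P(a,b)=[f(a)\ne g(b)]$. In the proof of Theorem~\ref{thm:spars}, put $x^j_u=0$
if $A(u)\notin D_1$ and $y^j_v=0$ if $A(v)\notin D_2$. These coordinates occur
in none of the forms $\ell_{uv}$, so the rest of that proof is unchanged and
gives Case~(2).
\end{proof}

\end{document}
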